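\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Corollary}{Corollary}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\go}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\br}{\boldsymbol{b}^{\gamma}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\tf}{\widetilde{\boldsymbol{f}}}
\newcommand{\vF}{\boldsymbol{F}}
\newcommand{\vD}{\boldsymbol{D}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
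\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\vpi}{\boldsymbol{\pi}}
\newcommand{\vare}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Smooth Best-Response Search for Discrete Stochastic Optimization: A Short Proof of a Corrected Tracking Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the smooth best-response search algorithm of Namvar Gharehshiran, Krishnamurthy and Yin for regime-switching discrete stochastic optimization. Their main theorem asserts that the algorithm tracks the global optima, and concentrates its samples there, when the switching rate $\vare$ equals the step size $\mu$. As stated, the theorem is false: both conclusions fail on a noiseless problem with two states, for every sampling rule. We give a short and elementary proof of a corrected theorem. Both conclusions hold, for correlated data and every admissible perturbation function, up to an explicit transient that decays exponentially after each switch. They hold unchanged if $\vare/\mu\to0$, and no weaker condition on the rates suffices. For $\vare=\mu$, we determine exactly the problems on which the original conclusions are true, and prove them there.
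\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} the cost of operating a system can only be sampled, a search for its best configuration must balance learning about all configurations against using the one that looks best. If the costs change from time to time, the search must also forget. Namvar Gharehshiran, Krishnamurthy and Yin~\cite{GKY} proposed an algorithm for this setting and analyzed it by weak convergence methods and the stability theory of switched systems. This paper analyzes the same algorithm directly in discrete time.

\subsection{The Problem}

A search space $\M=\{1,\ldots,S\}$, $S\ge2$, and a set of regimes $\Q=\{1,\ldots,\Theta\}$ are given. At step $n$, one selects a state $s(n)\in\M$ and observes a random cost $f_n(s(n),\theta(n))$, where $\theta(n)\in\Q$ is a hidden Markov chain that jumps at a rate of order $\vare$. With $F(i,j)=\ee f_n(i,j)$, the target is the moving set
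\[
\go(\theta(n))=\argmin_{i\in\M}F(i,\theta(n)).
\]
The algorithm of~\cite{GKY} discounts the past by a factor $1-\mu$ per step. The main theorem of that paper~\cite[Theorem~3.1]{GKY} makes two assertions for $\vare=\mu\to0$. \emph{Tracking} says that the discounted realized cost exceeds the current minimum by at most a prescribed tolerance. \emph{Efficiency} says that the discounted empirical distribution of the samples is nearly optimal for the current regime.

\paragraph*{Example} Take two states and two regimes, with noiseless cost vectors $(0,1)$ and $(2,1)$. A jump of the chain exchanges the good and bad states in one step. A discounted average needs order $1/\mu$ steps to respond, and for $\vare=\mu$ this is also the time between jumps. The averages are therefore out of date for a positive fraction of the time. Sec.~\ref{sec:ex1} turns this observation into a counterexample to both assertions.

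\subsection{Main Results}

Since the theorem of~\cite{GKY} is false as stated, we cannot prove it in that form. We prove the following instead.

\paragraph*{1) Corrected theorem} For every rate $\vare\to0$, including $\vare=\mu$, tracking and efficiency hold once the tolerance is enlarged by an explicit transient after each jump (Theorem~\ref{thm:main}).

\paragraph*{2) Sharp timescale} The original conclusions hold on all problems if and only if $\vare/\mu\to0$ (Theorem~\ref{thm:main} and Sec.~\ref{sec:ex1}).

\paragraph*{3) All valid cases at the matched timescale} For $\vare=\mu$, we give a necessary and sufficient condition for each of the original conclusions (Theorem~\ref{thm:matched}).

\vspace{0.1cm}
Throughout, the averaging condition on the data is taken to be uniform in the starting time. The argument of~\cite{GKY} uses it in this form, and uniformity cannot be dropped (Sec.~\ref{sec:ex2}).

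The proof rests on the fact that importance weighting removes the sampling strategy from the conditional mean of the belief update. The beliefs are thus a discounted average of the data plus a discounted average of martingale differences, and there is no feedback loop whose stability must be studied. A first-moment bound controls the unbounded importance weights at all times. The proof needs only Markov's inequality, orthogonality of martingale differences, uniform continuity and a telescoping sum. It uses no tightness criterion, martingale problem, limit differential equation or stability theorem. It also dispenses with the a priori tightness of the iterates assumed in~\cite[Corollary~4.1]{GKY}.

\subsection{Literature}

The model, the algorithm and the performance criteria are due to~\cite{GKY}; all our references are to its arXiv version of February 2014. The algorithm is also presented in~\cite[Sec.~4.4]{Kri}. We know of no earlier correction of the theorem and no proof by another method. The analysis in~\cite{GKY} follows~\cite{KY,YKI}, and the sequence $\vy(n)$ below is a discrete counterpart of the linear switching equation obtained in~\cite{YKI}. That accurate tracking calls for a separation of timescales is a familiar principle; see~\cite{BMP,KBS}.

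The tools we use are classical. Smooth best responses and their no-regret property come from learning in games~\cite{FL,HS}, and are combined with discounted scores in~\cite{CGM}. Unbiasedness of importance-weighted costs underlies the bandit analysis of~\cite{ACFS}. Lemma~\ref{lem:leader} is a discounted, two-sided form of the ``be the leader'' argument~\cite{Han,KV}; see~\cite{CL} for discounted regret. The conditioning and truncation in Lemmas~\ref{lem:data} and~\ref{lem:belief} are standard devices for weak laws under dependence, as in~\cite{And}.

\subsection{Organization}

Sec.~\ref{sec:assume} lists the assumptions, and Sec.~\ref{sec:main} recalls the algorithm and states the results. Sec.~\ref{sec:proof} proves the main theorem. Sec.~\ref{sec:examples} contains the counterexamples, and Sec.~\ref{sec:conclusion} concludes. Appendix~\ref{app:br} checks that the sampling strategy is well defined, and Appendix~\ref{app:matched} proves the characterization at the matched timescale.

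\section{Main Assumptions}
\label{sec:assume}

We write $\|\cdot\|$ for the maximum norm, $d$ for the associated distance, $\min\vx$ for the least entry of $\vx$, and $\ve_i$ for the $i$th unit vector. Limits are taken as $\mu\to0$, with $\mu\le1/2$ and $\vare=\vare(\mu)\to0$.

\paragraph{Hypermodel} The regimes evolve as follows.
\begin{itemize}
\setlength{\itemindent}{1em}
\item[(A1)] The chain $\{\theta(n)\}$ has transition matrix $I+\vare Q$, where $Q=[q_{jj'}]$ is an irreducible generator with $|q_{jj'}|\le1$.
\end{itemize}
In particular, each step is a jump with probability at most $\vare$.

\paragraph{Simulation data} Put $f_n(i)=f_n(i,\theta(n))$ and $\vf(n)=(f_n(i))_{i\in\M}$. Let $\mathcal F_\ell$ be generated by $\{\vf(n),\theta(n):n<\ell\}$, and let $\ee_\ell=\ee[\,\cdot\mid\mathcal F_\ell]$.
\begin{itemize}
\setlength{\itemindent}{1em}
\item[(A2)] There is $B>0$ with $|f_n(i,j)|\le B$ for all $n,i,j$, and
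\[
\alpha_N:=\sup_{\ell,\vare,i,j}\ \ee\bigg|\frac1N\sum_{k=\ell}^{\ell+N-1}\ee_\ell f_k(i,j)-F(i,j)\bigg|\to0\quad\text{as }N\to\infty.
\]
\end{itemize}
By Jensen's inequality and the mean ergodic theorem, this holds, for instance, for all bounded stationary ergodic data.

\paragraph{Timescale} The last assumption of~\cite{GKY} is imposed only where we say so.
\begin{itemize}
\setlength{\itemindent}{1em}
\item[(A3)] $\vare=\mu$.
\end{itemize}

\begin{Remark}
In~\cite{GKY}, the limit in (A2) is written in probability, for each $\ell$. For bounded variables, convergence in probability and in mean are equivalent. Uniformity is implicit in~\cite[Appendix~A]{GKY}, which applies the condition at starting times that tend to infinity as $\vare=\mu\to0$. Without uniformity, tracking fails even for data that do not depend on the regime; see Sec.~\ref{sec:ex2}.
\end{Remark}

\section{Tracking the Optima: Algorithm and Main Results}
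\label{sec:main}

\subsection{The Smooth Best Response}

Let $\Delta$ be the simplex of probability vectors on $\M$ and $\Delta^\circ$ its relative interior.

\begin{Definition}[\cite{GKY}]
\label{def:br}
Let $\rho:\Delta^\circ\to[-1,1]$ be strictly concave and continuously differentiable, with $\|\nabla\rho\|\to\infty$ at the boundary of $\Delta$. For $\gamma>0$ and $\vx\in\RR^S$, set
\[
\psi(\vx,\vs)=\vs\cdot\vx-\gamma\rho(\vs),\qquad
\br(\vx)=\argmin_{\vs\in\Delta^\circ}\psi(\vx,\vs),\qquad
\Phi(\vx)=\psi(\vx,\br(\vx)).
\]
\end{Definition}

The map $\br:\RR^S\to\Delta^\circ$ is well defined and continuous. This is standard convex analysis~\cite[Sec.~26]{Roc}, and Appendix~\ref{app:br} gives a direct proof. Since $|\rho|\le1$,
\begin{equation}
\label{eq:soft}
|\Phi(\vx)-\min\vx|\le\gamma,\qquad \br(\vx)\cdot\vx\le\min\vx+2\gamma.
\end{equation}

\subsection{The Search Algorithm}

\noindent\textbf{Algorithm 1}~\cite{GKY}: Start from the belief vector $\tf(0)=\mathbf 0$. For $n=0,1,\ldots$:
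\begin{enumerate}
\item Draw $s(n)$ from $\vp(n)=\br(\tf(n))$, using a fresh random number independent of the chain and the data.
\item Observe $f_n(s(n))$ and form $\vg(n)=\dfrac{f_n(s(n))}{p_{s(n)}(n)}\,\ve_{s(n)}$.
\item Set $\tf(n+1)=(1-\mu)\tf(n)+\mu\vg(n)$.
\end{enumerate}

\subsection{Main Result: Tracking up to a Transient}

Let $\vF(j)=(F(i,j))_{i\in\M}$ and $F_{\min}(j)=\min\vF(j)$. The vector $\vD(j)$ of optimality gaps has entries $F(i,j)-F_{\min}(j)\in[0,2B]$. The realized cost, the regret and the empirical sampling distribution are\footnote{Other fixed initial values for $r$ and $\vz$ change them by $O((1-\mu)^n)$, which does not affect the results.}
\[
\bar f(n)=\mu\sum_{k=0}^n(1-\mu)^{n-k}f_k(s(k)),\qquad
r(n)=\bar f(n)-F_{\min}(\theta(n)),\qquad
\vz(n)=\mu\sum_{k=0}^n(1-\mu)^{n-k}\ve_{s(k)}.
\]
The $\eta$-optimal distributions in regime $j$ form the set
\[
\Upsilon^\eta(j)=\{\vpi\in\Delta:\vpi\cdot\vD(j)\le\eta\}.
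\]
For a real random sequence $Y(n)$ that depends on $\mu$, write $Y\Rightarrow0$ if, for every $q(\mu)\to\infty$ and every $T<\infty$,
\[
\sup_{0\le t\le T}\big|Y\big(\lfloor(t+q(\mu))/\mu\rfloor\big)\big|\to0\quad\text{in probability}.
\]
This is weak convergence of the shifted interpolation $Y^\mu(\cdot+q(\mu))$ to the zero path, the mode of convergence used in~\cite{GKY}. The claim of~\cite[Theorem~3.1]{GKY} is that, under (A1)--(A3), for every $\eta>0$ and all sufficiently small $\gamma$,
\begin{align}
(r-\eta)^+&\Rightarrow0,\tag{T}\\
d\big(\vz,\Upsilon^\eta(\theta)\big)&\Rightarrow0.\tag{E}
\end{align}

To state the correction, let $m(n)$ be the least $m$ with $\theta(m)=\cdots=\theta(n)$. Define the age of the current regime and the transient by
\[
A(n)=\mu\,(n-m(n)),\qquad \lambda(n)=8B\,(1+A(n))\,e^{-A(n)}.
\]

\begin{Theorem}
\label{thm:main}
Assume (A1) and (A2), and let $\vare\to0$ at any rate; in particular, (A3) is allowed. Let $\eta>0$ and $0<\gamma\le\eta/2$. Then Algorithm~1 has the following properties.
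\begin{enumerate}
\item \emph{Tracking:} $(r-\eta-\lambda)^+\Rightarrow0$.
\item \emph{Efficiency:} $d\big(\vz,\Upsilon^{\eta+\lambda}(\theta)\big)\Rightarrow0$.
\item \emph{Slow switching:} If $\vare/\mu\to0$, then (T) and (E) hold.
\end{enumerate}
\end{Theorem}

\begin{IEEEproof}
See Sec.~\ref{sec:proof}.
\end{IEEEproof}

\paragraph*{Interpretation of Theorem~\ref{thm:main}} After each jump, the algorithm recovers exponentially fast in the rescaled time $\mu n$, at a rate that does not depend on $\gamma$ or $\rho$. When $\vare/\mu\to0$, a given time window is unlikely to meet a recovery period, and the transient disappears.

Let $\delta_0$ be the least positive entry of the vectors $\vD(j)$, or $1$ if there is none. The corollary in~\cite{GKY} on the most frequently visited state takes the following form.

\begin{Corollary}
Assume (A1), (A2), $\vare/\mu\to0$ and $\gamma<\delta_0/(2S)$. If $s_{\max}(n)$ maximizes $z_i(n)$ over $i$, then $I_{\{s_{\max}\notin\go(\theta)\}}\Rightarrow0$.
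\end{Corollary}

\begin{IEEEproof}
Apply (E) with $\eta=2\gamma$. A vector in $\Upsilon^\eta(j)$ gives each non-optimal state mass at most $\eta/\delta_0<1/S$, while its largest entry is at least $1/S$.
\end{IEEEproof}

\subsection{The Matched Timescale}

The next theorem says exactly when the transient can be omitted under (A3). Let $\K$ be the convex hull of $\vF(1),\ldots,\vF(\Theta)$, and let $F_*=\min_{i,j}F(i,j)$.

\begin{Theorem}
\label{thm:matched}
Assume (A1)--(A3), and let $\eta,\gamma>0$.
\begin{enumerate}
\item If some state $i^*$ has $F(i^*,j)=F_*$ for all $j$, then (T) holds whenever $\gamma\le\eta/2$. Otherwise, there is $\beta>0$, depending only on $F$, such that (T) fails whenever $\eta+2\gamma<\beta$.
\item (E) holds if and only if
\begin{equation}
\label{eq:crit}
\br(\vx)\in\Upsilon^\eta(j)\quad\text{for all }\vx\in\K,\ j\in\Q.
\end{equation}
This condition holds if $\go(j)$ does not depend on $j$ and $\gamma\le\eta\delta_0/(4B)$. It fails for every $\gamma$ if $\bigcap_j\go(j)=\emptyset$ and $\eta<\delta_0/\Theta$.
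\end{enumerate}
\end{Theorem}

\begin{IEEEproof}
See Appendix~\ref{app:matched}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}: Tracking by Discounted Averaging}
\label{sec:proof}

We first remove the noise, which leaves quantities that depend only on the path of the chain. We then estimate these quantities from the last jump onward. Assumptions (A1) and (A2) are in force, and $\gamma$ is fixed.

\subsection{Discounted Averages}

For a sequence $a(0),a(1),\ldots$, put
\[
\av a(n)=\mu\sum_{k=0}^{n-1}(1-\mu)^{n-1-k}a(k),\qquad\text{so that}\qquad \av a(n+1)=(1-\mu)\av a(n)+\mu a(n).
\]
Write $a\approx c$ if $\sup_n\ee\|a(n)-c(n)\|\to0$. The weights in $\av a(n)$ are at most $\mu$ and sum to at most one, which gives three facts.
\begin{itemize}
\setlength{\itemindent}{1em}
\item[(P1)] $\sup_n\ee\|\av a(n)\|\le\sup_n\ee\|a(n)\|$. Hence $a\approx c$ implies $\av a\approx\av c$.
\item[(P2)] If $\|a(k)\|\le C$ for all $k$, then $\av a$ is bounded by $C$ and moves by at most $2C\mu$ per step.
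\item[(P3)] If $a$ is scalar, $|a(k)|\le C$, and $\ee[a(k)a(l)]=0$ for $|k-l|\ge N$, then $\ee|\av a(n)|\le C\sqrt{2N\mu}$.
\end{itemize}
For (P3), expand the second moment: each index pairs with fewer than $2N$ indices, each of weight at most $\mu$.

In this notation, $\tf=\av\vg$, $\vz(n)=\av{\ve_s}(n+1)$ and $\bar f(n)=\av{\ve_s\cdot\vf}(n+1)$. We compare these with
\[
\vu=\av\vf,\qquad \vy=\av{\vF(\theta)},\qquad \vv=\av{\br(\vy)}.
\]

\subsection{Averaging the Data and the Beliefs}

\begin{Lemma}
\label{lem:data}
$\vu\approx\vy$.
\end{Lemma}

\begin{IEEEproof}
Fix $i$ and $N$. Let $\xi(k)=f_k(i)-F(i,\theta(k))$ and $\zeta(k)=N^{-1}\sum_{l=1}^N\xi(k+l)$; both are bounded by $2B$. The identity
\[
\av{\xi(\cdot+l)}(n)=\av\xi(n+l)-(1-\mu)^n\av\xi(l)
\]
and (P2) give $|\av\zeta-\av\xi|\le6BN\mu$.

Except on an event of probability at most $N\vare$, the chain stays in the $\mathcal F_{k+1}$-measurable regime $\theta(k)$ through step $k+N$. Hence (A2) gives
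\[
\ee|\ee_{k+1}\zeta(k)|\le\Theta\alpha_N+4BN\vare.
\]
The remainder $\zeta(k)-\ee_{k+1}\zeta(k)$ is bounded by $4B$, is $\mathcal F_{k+N+1}$-measurable, and has mean zero given $\mathcal F_{k+1}$. So (P3) applies to it, and with (P1) we obtain
\[
\sup_n\ee|\av\xi(n)|\le6BN\mu+\Theta\alpha_N+4BN\vare+4B\sqrt{2N\mu}.
\]
Let $\mu\to0$ and then $N\to\infty$.
\end{IEEEproof}

Let $\mathcal G_k$ be generated by the whole chain, all the data, and $s(0),\ldots,s(k-1)$. Given $\mathcal G_k$, the sample $s(k)$ has law $\vp(k)$.

\begin{Lemma}
\label{lem:belief}
$\tf\approx\vu$.
\end{Lemma}

\begin{IEEEproof}
The importance weight cancels the sampling probability, so
\[
\ee[g_i(k)\mid\mathcal G_k]=f_k(i),\qquad \ee\big[|g_i(k)|\bigm|\mathcal G_k\big]=|f_k(i)|\le B.
\]
By (P1), $\ee\|\tf(k)\|\le SB$ for all $k$. Thus the event $H_k=\{\|\tf(k)\|\le R\}\in\mathcal G_k$ fails with probability at most $SB/R$. On $H_k$, every entry of $\vp(k)$ is at least a constant $c_R>0$, because $\br$ is continuous with positive entries.

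Split $g_i(k)-f_k(i)$ according to whether $H_k$ occurs. The part on $H_k$ is a martingale difference bounded by $B/c_R$. The other part has mean absolute value at most $2B\cdot SB/R$. By (P3) and (P1),
\[
\sup_n\ee|\widetilde f_i(n)-u_i(n)|\le(B/c_R)\sqrt{2\mu}+2SB^2/R.
\]
Let $\mu\to0$ and then $R\to\infty$.
\end{IEEEproof}

\subsection{The Realized Cost and the Sampling Distribution}

The next lemma holds on every sample path.

\begin{Lemma}
\label{lem:leader}
There are constants $\omega_\mu\to0$ such that $|\av{\br(\vu)\cdot\vf}(n)-\min\vu(n)|\le2\gamma+\omega_\mu$ for all $n$.
\end{Lemma}

\begin{IEEEproof}
Put $\vs(k)=\br(\vu(k))$. By (P2) and uniform continuity of $\br$ on $[-B,B]^S$, we have $|(\vs(k+1)-\vs(k))\cdot\vf(k)|\le\omega_\mu$ for some constants $\omega_\mu\to0$. Since $\psi$ is affine in its first argument,
\[
\psi(\vu(k+1),\cdot)=(1-\mu)\psi(\vu(k),\cdot)+\mu\psi(\vf(k),\cdot).
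\]
Evaluating at $\vs(k+1)$ and at $\vs(k)$ gives, respectively, the two inequalities
\[
\mu\psi(\vf(k),\vs(k+1))\le\Phi(\vu(k+1))-(1-\mu)\Phi(\vu(k))\le\mu\psi(\vf(k),\vs(k)).
\]
Both ends lie within $\mu(\gamma+\omega_\mu)$ of $\mu\,\vs(k)\cdot\vf(k)$. Multiply by $(1-\mu)^{n-1-k}$ and sum over $k<n$. The middle terms telescope, and since $|\Phi(\mathbf 0)|\le\gamma$,
\[
|\Phi(\vu(n))-\av{\vs\cdot\vf}(n)|\le\big(1-(1-\mu)^n\big)(\gamma+\omega_\mu)+(1-\mu)^n\gamma\le\gamma+\omega_\mu.
\]
Now use~\eqref{eq:soft}.
\end{IEEEproof}

Together, the three lemmas describe the algorithm on every timescale. In particular, its realized cost is asymptotically within $2\gamma$ of the discounted mean cost of the best fixed state.

\begin{Theorem}
\label{thm:approx}
The error
\[
X(n)=\|\vz(n)-\vv(n)\|+\big(|\bar f(n)-\min\vy(n)|-2\gamma\big)^+
\]
satisfies $X\approx0$ and $X\Rightarrow0$.
\end{Theorem}

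\begin{IEEEproof}
The sequences $\vu$ and $\vy$ stay in $[-B,B]^S$, and $\br$ is bounded everywhere and uniformly continuous near this cube. So Lemmas~\ref{lem:data} and~\ref{lem:belief} give $\vp\approx\br(\vu)\approx\br(\vy)$. Both $\ve_{s(k)}-\vp(k)$ and its inner product with $\vf(k)$ are bounded martingale differences for $\{\mathcal G_k\}$. By (P1)--(P3),
\[
\vz\approx\av\vp\approx\vv,\qquad \bar f\approx\av{\vp\cdot\vf}\approx\av{\br(\vu)\cdot\vf}.
\]
Lemma~\ref{lem:leader} and $\min\vu\approx\min\vy$ now yield $X\approx0$.

By (P2), $X$ moves by at most $C\mu$ per step, where $C=4+4B$. Comparing with a grid of mesh $h$ in $[0,T]$, we get
\[
\ee\sup_{0\le t\le T}X\big(\lfloor(t+q(\mu))/\mu\rfloor\big)\le(T/h+1)\sup_n\ee X(n)+C(h+\mu).
\]
Let $\mu\to0$ and then $h\to0$.
\end{IEEEproof}

\subsection{Performance After the Last Jump}

Fix $n$, and put $j=\theta(n)$ and $m=m(n)$. The recursion for $\vy$ gives
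\begin{equation}
\label{eq:decay}
\|\vy(k)-\vF(j)\|\le2B(1-\mu)^{k-m},\qquad m\le k\le n.
\end{equation}
Taking $k=n$ yields $r(n)\le2\gamma+2Be^{-A(n)}+X(n)$. This proves part~1).

By~\eqref{eq:soft} and~\eqref{eq:decay}, the gap $\br(\vy(k))\cdot\vD(j)$ is at most $2\gamma+4B(1-\mu)^{k-m}$ for $m\le k<n$. For $k<m$, it is at most $2B$. Averaging, and using $\mu\le1/2$,
\begin{equation}
\label{eq:gap}
\vv(n)\cdot\vD(j)\le2\gamma+4BA(n)(1-\mu)^{n-m-1}+2B(1-\mu)^{n-m}\le\eta+\lambda(n).
\end{equation}
We convert this into a distance. Add the missing mass $(1-\mu)^n$ of $\vv(n)$ at a state of $\go(j)$. The result is a probability vector with the same gap $G=\vv(n)\cdot\vD(j)$. If $G$ exceeds a given $\eta'>0$, move a fraction $1-\eta'/G$ of all the mass to that state. This produces a point of $\Upsilon^{\eta'}(j)$, so
\begin{equation}
\label{eq:dist}
d\big(\vz(n),\Upsilon^{\eta'}(j)\big)\le X(n)+(1-\mu)^n+\big(\vv(n)\cdot\vD(j)-\eta'\big)^+/\eta'.
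\end{equation}
With $\eta'=\eta+\lambda(n)$, the last term vanishes by~\eqref{eq:gap}. This proves part~2).

Finally, suppose $\vare/\mu\to0$, and fix $L$ and $T$. The probability of a jump at some step $k$ with $q(\mu)-L-\mu\le\mu k\le q(\mu)+T$ is at most $\vare((L+T)/\mu+2)\to0$. If there is no such jump and $q(\mu)>L+\mu$, then $A\ge L$ throughout the window $[q(\mu),q(\mu)+T]$. Since $L$ is arbitrary, $\lambda\Rightarrow0$. Now (T) follows from part~1), and (E) follows from~\eqref{eq:gap} and~\eqref{eq:dist} with $\eta'=\eta$. This proves part~3). \hfill$\blacksquare$

\section{Examples}
\label{sec:examples}

\subsection{Example 1: Failure at the Matched Timescale}
\label{sec:ex1}

Let $S=\Theta=2$, let $\theta(0)$ be uniform, and take noiseless data $f_n=F$ with
\[
\vF(1)=(0,1),\qquad\vF(2)=(2,1),\qquad Q=\frac12\begin{bmatrix}-1&1\\1&-1\end{bmatrix}.
\]
Then (A1) and (A2) hold. In regime $j$, state $j$ is optimal and the other state has gap one. Allow $s(k)$ to be any function of $\theta(0),\ldots,\theta(k)$ and of random numbers independent of the chain. This includes Algorithm~1 for all $\gamma$ and $\rho$, and even rules that observe the regime.

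Given the history through step $k\le n$, the probability that $\theta(n)\ne\theta(k)$ is $\frac12[1-(1-\vare)^{n-k}]$. Each of the two values of $\theta(n)$ therefore has at least this conditional probability. For $n=\lfloor q(\mu)/\mu\rfloor$, summing two geometric series gives
\[
\kappa:=\mu\sum_{k=0}^n(1-\mu)^{n-k}\big[1-(1-\vare)^{n-k}\big]=\frac{\vare}{\vare+\mu}+o(1).
\]
All costs are nonnegative, those in regime~2 are at least one, and $F_{\min}(1)=0$. Hence
\begin{align*}
\ee\,r(n)^+&\ge\mu\sum_{k=0}^n(1-\mu)^{n-k}\,\pp\big(\theta(k)=2,\ \theta(n)=1\big)=\kappa/4,\\
\ee\big[\vz(n)\cdot\vD(\theta(n))\big]&=\mu\sum_{k=0}^n(1-\mu)^{n-k}\,\pp\big(s(k)\ne\theta(n)\big)\ge\kappa/2.
\end{align*}
Also, $d(\vz,\Upsilon^\eta(j))\ge\vz\cdot\vD(j)-\eta$, because $\vD(j)$ is a coordinate vector. Under (A3), $\kappa\to1/2$. For $\eta=1/16$, we conclude that
\[
\liminf_{\mu\to0}\ee\,(r(n)-\eta)^+\ge\frac1{16},\qquad
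\liminf_{\mu\to0}\ee\,d\big(\vz(n),\Upsilon^\eta(\theta(n))\big)\ge\frac3{16}.
\]
These random variables are uniformly bounded, so neither tends to zero in probability. Thus (T) and (E) both fail, even at the single time $t=0$.\footnote{In~\cite{GKY}, (E) is written with a continuous-time chain $\theta(\cdot)$ of generator $Q$ in place of the interpolated chain. That version also fails, however $\theta(\cdot)$ is coupled to the algorithm. With probability $1-e^{-1/2}$, it jumps during $(0,1)$. The target set then changes to one at distance $1-2\eta$, while $\vz$ moves by at most $\mu$.} More generally, if $\vare/\mu\not\to0$, then $\kappa$ stays away from zero along a subsequence, and both fail for small $\eta$. The condition in part~3) of Theorem~\ref{thm:main} is therefore necessary.

\begin{Remark}
The argument of~\cite{GKY} breaks at equation~(43) of its Appendix~A. There, the sum of $\vF(\theta(k))-\vF(\theta(k+1))$ over order $1/\mu$ steps, and the same sum for $F_{\min}$, are claimed to have second moment $O(\mu)$. These sums telescope to the difference of the values at the two endpoints, which in the example is of order one with probability bounded away from zero. The estimate treats the geometric mixing rate of $I+\mu Q$ as a constant, whereas it is $1-O(\mu)$. As a result, the jumps of the regret are missing from the limit equation.
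\end{Remark}

\subsection{Example 2: Failure Without Uniform Averaging}
\label{sec:ex2}

Let $\chi_0,\chi_1,\ldots$ be independent uniform signs, independent of the chain. Put $f_k(i,j)=\chi_{\lfloor\log_2(k+1)\rfloor}$ for all $i$ and $j$. Then $F=0$ and $\ee_\ell f_k(i,j)=0$ for $k\ge2\ell$, so the limit in (A2) holds for each fixed $\ell$. However, the steps $k\in[n/2,n]$ involve at most two of the signs. With probability at least $1/4$ these are positive, and then $r(n)\ge1-2(1-\mu)^{n/2}$. Hence (T) fails for every $\eta<1$, whatever the switching rate and the sampling rule.

\section{Conclusion}
\label{sec:conclusion}

Smooth best-response search follows the discounted average of the objective over the recent regimes. Two first-moment estimates and a telescoping sum establish this uniformly in time. The discounted average approaches the current objective exponentially fast after each jump, which gives the tracking and efficiency properties proposed in~\cite{GKY} up to a transient. The transient can be omitted on all problems exactly when $\vare/\mu\to0$. At the matched timescale, it can be omitted exactly in the cases listed in Theorem~\ref{thm:matched}.

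\appendices

\section{Existence and Continuity of the Smooth Best Response}
\label{app:br}

Gradients are taken along the simplex. Fix $\vx$ and write $\psi=\psi(\vx,\cdot)$. For $0<t\le1/(2S)$, let $\vs_t$ minimize $\psi$ on the compact set $\Delta_t=\{\vs\in\Delta:\min\vs\ge t\}$. Optimality and convexity give
\[
0\le\nabla\psi(\vs_t)\cdot(\vs-\vs_t)\le\psi(\vs)-\psi(\vs_t)\le2\|\vx\|+2\gamma,\qquad\vs\in\Delta_t.
\]
Every $\Delta_t$ contains $\Delta_{1/(2S)}$, which has nonempty relative interior. So $\nabla\psi(\vs_t)$, and hence $\nabla\rho(\vs_t)$, is bounded in $t$. By Definition~\ref{def:br}, $\vs_t$ stays away from the boundary of $\Delta$. For small $t$, it is therefore interior to $\Delta_t$, so it is a critical point of $\psi$ and minimizes $\psi$ on $\Delta^\circ$. Strict convexity gives uniqueness.

At the minimizer, $\gamma\nabla\rho$ equals the projection of $\vx$ onto the tangent space of $\Delta$. Hence $\br$ maps bounded sets into compact subsets of $\Delta^\circ$. If $\vx_k\to\vx$, every limit point of $\br(\vx_k)$ thus lies in $\Delta^\circ$ and minimizes $\psi(\vx,\cdot)$, so it equals $\br(\vx)$. \hfill$\blacksquare$

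\section{Proof of Theorem~\ref{thm:matched}}
\label{app:matched}

\subsubsection*{Step 1 (sufficiency)}
If the state $i^*$ exists, then $F_{\min}\equiv F_*$ and $\min\vy(n)=(1-(1-\mu)^n)F_*$. Hence $r(n)\le2\gamma+B(1-\mu)^n+X(n)$, and (T) follows from Theorem~\ref{thm:approx}.

Suppose~\eqref{eq:crit} holds. We always have $d(\vy(k),\K)\le B(1-\mu)^k$. As $\mu n\to\infty$, uniform continuity gives $\br(\vy(k))\cdot\vD(j)\le\eta+o(1)$ for all $k\ge n/2$ and all $j$, and the steps $k<n/2$ have total weight $o(1)$ in $\vv(n)$. Thus $\vv(n)\cdot\vD(j)\le\eta+o(1)$, uniformly over sample paths, and (E) follows from~\eqref{eq:dist}.

\subsubsection*{Step 2 (every mixture of regimes occurs)}
Let $\vx\in\K$, $j\in\Q$, $\delta>0$ and $n=\lfloor q(\mu)/\mu\rfloor$. We claim that
\begin{equation}
\label{eq:reach}
\liminf_{\mu\to0}\ \pp\big(\theta(n)=j,\ \|\vy(n)-\vx\|\le\delta,\ \|\vv(n)-\br(\vx)\|\le\delta\big)>0.
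\end{equation}
For $\Theta=1$, this follows from $\vy(k)=(1-(1-\mu)^k)\vx$. Let $\Theta\ge2$. By continuity of $\br$, we may assume that $\vx=\sum_{j'}w_{j'}\vF(j')$ with positive weights summing to one.

Fix $L,h>0$ with $L/h$ an integer. Since $Q$ is irreducible, some closed walk along transitions of positive rate visits every regime. Following this walk repeatedly defines an $h$-periodic step function $\vartheta:\RR\to\Q$ that spends a fraction $w_{j'}$ of each period in $j'$ and equals $j$ near time $0$. Let $J$ be the number of its jumps in $(-2L,0)$. Choose $0<\tau<h/(4J)$ so that the closed intervals of radius $\tau$ about these jump times are disjoint and lie in $(-2L,0)$.

Assign to step $k$ the time $\mu(k-n)$, and put $n_0=n-\lfloor2L/\mu\rfloor$. Let $H$ be the event that $\theta(n_0)=j$ and that, between steps $n_0$ and $n$, the chain makes exactly these $J$ transitions, each within its interval. The probability that $\theta(n_0)=j$ is bounded away from zero, because $(I+\mu Q)^{\lfloor1/\mu\rfloor}\to e^Q$, which has positive entries. For small $\mu$, each interval contains at least $\tau/\mu$ steps. Each prescribed transition has probability at least $\mu q_*$, where $q_*$ is the least positive rate, and staying put has probability at least $1-\mu$. Hence
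\[
\pp(H\mid\theta(n_0)=j)\ge(\tau q_*)^J(1-\mu)^{2L/\mu},
\]
and $\liminf\pp(H)>0$.

The integral of $\vF(\vartheta)-\vx$ over a period is zero, so over any interval its norm is at most $2Bh$. On $H$, the sum of $\mu[\vF(\theta(k))-\vx]$ over any block of consecutive steps in $[n_0,n]$ therefore has norm at most $2Bh+4BJ\tau+o(1)\le3Bh$. Summation by parts gives
\[
\|\vy(k)-\vx\|\le2B(1-\mu)^{k-n_0}+3Bh,\qquad n_0\le k\le n.
\]
For $k\ge n-L/\mu$, this is at most $2Be^{-L}+3Bh+o(1)$. These steps carry weight $1-e^{-L}+o(1)$ in $\vv(n)$. Taking $L$ large and $h$ small proves~\eqref{eq:reach}.

\subsubsection*{Step 3 (necessity)}
Suppose no state $i^*$ exists. Then $\vx=\Theta^{-1}\sum_{j'}\vF(j')$ satisfies $\beta:=\min\vx-F_*>0$. Choose $j$ with $F_{\min}(j)=F_*$. On the event in~\eqref{eq:reach},
\[
r(n)\ge\beta-\delta-2\gamma-X(n).
\]
Since $X\approx0$ and $\delta$ is arbitrary, (T) fails when $\eta+2\gamma<\beta$.

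Suppose next that $\br(\vx)$ lies outside the closed set $\Upsilon^\eta(j)$ for some $\vx\in\K$ and $j$. On the event in~\eqref{eq:reach},
\[
d\big(\vz(n),\Upsilon^\eta(\theta(n))\big)\ge d\big(\br(\vx),\Upsilon^\eta(j)\big)-\delta-X(n),
\]
so (E) fails.

\subsubsection*{Step 4 (the two special cases)}
If all regimes have the same optimal set $\go$, then every $\vx\in\K$ satisfies $x_i\ge\min\vx+\delta_0$ for $i\notin\go$. By~\eqref{eq:soft}, $\br(\vx)$ puts mass at most $2\gamma/\delta_0$ outside $\go$, so $\br(\vx)\cdot\vD(j)\le4B\gamma/\delta_0$. If the optimal sets have no common state, then $\sum_j\vpi\cdot\vD(j)\ge\delta_0$ for every $\vpi\in\Delta$, so $\bigcap_j\Upsilon^\eta(j)$ is empty for $\eta<\delta_0/\Theta$. \hfill$\blacksquare$

\end{document}
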